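\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcounter{numpar}[section]
\renewcommand*{\thenumpar}{\thesection.\arabic{numpar}}
\newcommand*{\newpar}[1]{\refstepcounter{numpar}\par\medskip\textbf{\thenumpar.#1}}
\newcommand*{\EE}{\mathsf E}
\newcommand*{\PP}{\mathsf P}
\newcommand*{\QQ}{\mathsf Q}
\newcommand*{\bbR}{\mathbb R}
\newcommand*{\bbH}{\mathbb H}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\cT}{\mathcal T}
\newcommand*{\cL}{\mathcal L}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
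\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The semimartingale property at the lifetime]{On the loss of the semimartingale property\\ at the lifetime of a Markov process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mijatovi\'c and Urusov found an integral test that decides whether a function of a one-dimensional diffusion remains a semimartingale when the diffusion hits a level. We give a deterministic necessary and sufficient condition for the same property at the exit time of any transient Markov process with a Green function. The domain and the dimension are arbitrary, and degeneracy, time dependence and jumps are allowed. The condition is the convergence of a Wiener series over shells that depend on the process but not on the function. A second series tells in which way the property is lost. We obtain explicit series for time-dependent functions of one-dimensional diffusions under the Engelbert--Schmidt conditions alone, and of Brownian motion in a half-space. We also prove that, already for Brownian motion, no integral test exists once the function depends on a second variable.
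\end{abstract}
\maketitle

\section{Introduction}
A function of a Markov process may be a semimartingale while the process is inside its state space and cease to be one at the moment of exit. Our subject is a test that tells when this happens.

\newpar{} Two examples show where the difficulty lies.

\begin{example}\label{ex:1}
Let $B$ be a Brownian motion started in $(0,\infty)$ and $\zeta$ its first zero. Let $g$ be continuous on $[0,\infty)$ and a difference of convex functions on $(0,\infty)$. Then $g(B_{t\wedge\zeta})$ is a semimartingale exactly when $\int_{0+}y\,|g''|(dy)<\infty$, see \cite[Th.~5.9]{CJPS}. The main theorem of Mijatovi\'c and Urusov \cite[Th.~3.2]{MU} gives such an integral test for every one-dimensional diffusion satisfying the Engelbert--Schmidt conditions. The integral is, up to a constant, the mean variation that the drift of $g(B)$ accumulates near zero. The test works because this variation is finite only if its mean is finite.
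\end{example}

\begin{example}
Now let $g$ depend on time as well. Points are polar for $(t,B_t)$. So we can choose small rectangles accumulating at the time axis, of which a.s. only finitely many are visited. If $g$ vanishes outside them, then $g(t\wedge\zeta,B_{t\wedge\zeta})$ is a semimartingale however fast $g$ oscillates inside, although the mean variation can be infinite. The same happens for time-independent functions of Brownian motion in a half-plane.
\end{example}

One may still hope that a better choice of weights repairs the test.

\smallskip\noindent\textbf{Question I.}
\emph{Is there an integral test for functions of more than one variable?}

\smallskip\noindent
The answer is negative, even if the weight may depend on the exit point or on any other parameter (Proposition~\ref{prop:no}).

\newpar{} An integral test adds up the contributions of compact pieces of the state space, and the pieces are the same for all $g$. This feature makes sense without linearity.

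\smallskip\noindent\textbf{Question II.}
\emph{For which Markov processes is the semimartingale property at the exit time decided by a deterministic series of this kind?}

\smallskip\noindent
Theorem~\ref{th:main} shows that a Green function is enough. The terms of the series are capacities, and in the setting of \cite{MU} the series reduces to the integral found there. In this generality the pieces come from a recursion and not from a closed formula. For Brownian motion in a domain, no prescription in terms of the distance to the boundary is valid for all domains (Example~\ref{ex:shells}). Closed formulae are given in Theorem~\ref{th:1d}, for time-dependent functions of the diffusions of \cite{MU}, and in Theorem~\ref{th:BM}, for Brownian motion in a half-space.

\newpar{} Some earlier results hold in great generality. \c Cinlar, Jacod, Protter and Sharpe \cite[Th.~4.6]{CJPS} characterise semimartingale functions by the existence of local representations through excessive functions. The related question of whether an additive functional is finite was studied by Grigor'yan and Hansen \cite{GH} in analytic terms, by Kolb and Savov \cite{KS} for L\'evy processes, and by Baguley, D\"oring and Kyprianou \cite{BDK} for standard Markov processes. Their general criteria ask for a finite potential outside some exceptional set, which has to be found anew for each integrand. Our series involve no such set. Ancona \cite{An} gives explicit criteria at the boundary of a Lipschitz domain, for elliptic operators and integrands bounded by a multiple of the inverse square of the distance to the boundary. We need no growth bound.

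Several of our tools are borrowed. Capacities attached to a measure were used in Wiener criteria by Dal Maso and Mosco \cite{DM}. Lemma~\ref{lem:cap} is a variant of the second moment argument of Benjamini, Pemantle and Peres \cite{BPP}. Sparse shells appear in Landis' regularity criterion for the heat equation \cite{La}; the criterion with geometric shells is due to Evans and Gariepy \cite{EG}. The use of density points in the Brownian case goes back to Calder\'on \cite{Ca}. The passage from additive functionals to semimartingales, and the two kinds of failure, follow \cite{MU}. What we add is the use of conditional mixing, given the exit point, in place of Harnack inequalities, and a correlation bound for passage times whose constant is the same for all one-dimensional diffusions.

Section~\ref{sec:set} fixes the setting and Section~\ref{sec:char} states the main theorems. Section~\ref{sec:ex} contains the negative results, and Section~\ref{sec:BM} treats Brownian motion. The underlying results on additive functionals are proved in Section~\ref{sec:AF} and applied in Section~\ref{sec:proofs}. The appendices contain the correlation bound and some known facts on diffusions.

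\section{Setting and Notation}\label{sec:set}
\newpar{} The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$. Let $Z$ be a standard Markov process \cite{BG} with a Borel transition function on a locally compact space $E$ with a countable base. Its laws are $\PP_x$ and its lifetime is $\zeta$. We fix a starting point $o$ and write $\PP=\PP_o$. There are two assumptions. The first is transience:
\begin{equation}\label{eq:trans}
\text{under each $\PP_x$, $Z_t$ leaves every compact set for good as $t\uparrow\zeta$.}
\end{equation}
The second is that there is a Green function $G$ with respect to a $\sigma$-finite measure~$m$:
\begin{equation}\label{eq:green}
\EE_x\int_0^\zeta f(Z_t)\,dt=\int G(x,y)f(y)\,m(dy),\qquad x\in E,\ f\ge0.
\end{equation}
Examples are transient elliptic diffusions in arbitrary domains, the space-time process of a diffusion with transition densities killed at the boundary of a domain, and a symmetric stable process of index in $(1,2)$ killed at zero.

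We realise $Z$ on the space of c\`adl\`ag paths satisfying \eqref{eq:trans}. An \emph{exhaustion} is a sequence of compact sets $D_n$, $n\ge1$, each in the interior of the next, with union $E$. Its \emph{shells} are $S_n=D_n\setminus D_{n-1}$, where $D_0=\emptyset$. Put $\tau_D=\inf\{t\ge0:Z_t\notin D\}$ and $\tau_n=\tau_{D_n}$. Then $\tau_n<\zeta$ and $\tau_n\uparrow\zeta$.

\newpar{} A \emph{functional} is a continuous nondecreasing additive functional $A$ that is finite on $[0,\zeta)$; we put $A_\zeta=\lim_{t\uparrow\zeta}A_t$. Its \emph{measure} $\nu$ is specified by
\[
\EE_x\int_0^\zeta f(Z_t)\,dA_t=\int G(x,y)f(y)\,\nu(dy),\qquad x\in E,\ f\ge0.
\]
Thus $\int_0^tq(Z_s)\,ds$ has the measure $qm$. Under the usual duality hypotheses every functional has a measure \cite{Re}. This is only a matter of notation: the general results use nothing but the kernel $G(x,y)\nu(dy)$, which can always be defined by the left-hand side. We write $A(S)=\int_0^\zeta1_S(Z_t)\,dA_t$. By \eqref{eq:trans}, this is finite when $S$ is relatively compact.

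\newpar{} We next construct the exit boundary. Let $\cG_D=\sigma(Z_{\tau_D+t}:t\ge0)$ and $\cT=\bigcap_n\cG_{D_n}$. Events in $\cT$ are invariant under shifts by times $t<\zeta$. Let $\bar\PP=\int\PP_x\,\bar m(dx)$, where $\bar m$ is a probability equivalent to $m$. If $\Lambda\in\cT$ and $\bar\PP(\Lambda)=0$, then by \eqref{eq:green}
\[
\EE_x[\zeta1_\Lambda]=\EE_x\int_0^\zeta\PP_{Z_t}(\Lambda)\,dt=0 .
\]
Hence $\PP_x\ll\bar\PP$ on $\cT$ for every $x$. As $L^1(\bar\PP)$ is separable, some $\cT$-measurable variable $Z_*$ with values in a Borel space $\Xi$ generates $\cT$ up to $\bar\PP$-null sets. Let $k(x,Z_*)$ be a jointly measurable density of $\PP_x$ with respect to $\bar\PP$ on $\cT$. Put $K(x,\xi)=k(x,\xi)/k(o,\xi)$, with $K=0$ where the denominator vanishes, and let $\omega$ be the $\PP$-law of $Z_*$. In classical situations $\Xi$, $K$ and $\omega$ are the Martin boundary, the Martin kernel and harmonic measure.

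The event $N=\{k(o,Z_*)=0\}$ is $\PP$-null, and $\EE_x\phi=\EE[K(x,Z_*)\phi]$ for every $\cT$-measurable $\phi\ge0$ vanishing on $N$. The optional projection of $\phi$ on $[0,\zeta)$ is $\EE_{Z_t}\phi$. So for every functional $A$ and optional $H\ge0$,
\begin{equation}\label{eq:cond}
\EE\Big[\int_0^\zeta H_t\,dA_t\,\Big|\,Z_*=\xi\Big]=\EE\int_0^\zeta H_tK(Z_t,\xi)\,dA_t\quad\text{for $\omega$-a.e. }\xi.
\end{equation}

\section{Criteria for the Semimartingale Property}\label{sec:char}
Let $g\colon E\to\bbR$ be a Borel function such that, under each $\PP_x$,
\begin{equation}\label{eq:dec}
g(Z_t)=g(Z_0)+M^g_t+A^g_t+\sum_{s\le t}\Delta g(Z)_s1_{\{|\Delta g(Z)_s|>1\}},\quad t<\zeta.
\end{equation}
Here $M^g$ is a local martingale on $[0,\zeta)$, and the variation process $\|A^g\|$ and the bracket $\la M^g\ra$ are functionals. Their measures are denoted by $\nu_g$ and $\gamma_g$. This is the form taken by semimartingale functions without predictable jumps \cite[Sec.~3]{CJPS}. For a diffusion with generator $\cL$ and a smooth $g$,
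\[
\nu_g=|\cL g|\,m,\qquad\gamma_g=(\cL(g^2)-2g\cL g)\,m .
\]
As in \cite{MU}, we suppose that
\begin{equation}\label{eq:lim}
g(Z_t)\text{ has a finite limit as $t\uparrow\zeta$, $\PP$-a.s. on }\{\zeta<\infty\},
\end{equation}
and we keep $g(Z)$ equal to this limit from time $\zeta$ on.

\newpar{ General Markov processes.}
Let $\nu$ be the measure of a functional and $S$ a relatively compact Borel set. Call $\lambda=f\nu$, $0\le f\le1_S$, \emph{feasible} if $\int G(o,x)\lambda(dx)<\infty$ and
\begin{equation}\label{eq:feas}
\int G(o,x)G(x,y)\,\lambda(dx)\le G(o,y)\quad\text{for $\nu$-a.e. }y\in S.
\end{equation}
Define the capacity of $S$ and the Wiener series of an exhaustion by
\[
C_\nu(S,\xi)=\sup_{\lambda\text{ feasible}}\int G(o,y)K(y,\xi)\,\lambda(dy),\qquad
W_\nu(\xi)=\sum_{n\ge1}C_\nu(S_n,\xi).
\]
The supremum is the $\omega$-essential one. Note that $C_\nu(S,\cdot)$ depends on $\nu$ only through its restriction to $S$.

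Let $\eps_D(x)$ be the total variation norm of $\PP_x-K(x,Z_*)\PP$ on $\cG_D$. An exhaustion is \emph{admissible} if, for all $n$,
\begin{equation}\label{eq:adm}
\EE\,\eps_{D_{n+1}}(Z_{\tau_n})+\PP(Z_t\in D_n\text{ for some }t\ge\tau_{n+1})\le2^{-n}.
\end{equation}
This condition does not involve $g$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:trans} and \eqref{eq:green}. Every exhaustion has an admissible subsequence. Fix an admissible exhaustion and put $\Xi_e=\{W_m<\infty\}$. Then $\{\zeta<\infty\}=\{Z_*\in\Xi_e\}$ a.s. For every $g$ satisfying \eqref{eq:dec} and \eqref{eq:lim}, the process $g(Z)$ is a $\PP$-semimartingale if and only if
\[
W_{\nu_g}(\xi)<\infty\quad\text{for $\omega$-a.e. }\xi\in\Xi_e .
\]
\end{theorem}

The two kinds of failure found in \cite{MU} remain the only ones. Which of them occurs now depends on the exit point.

\begin{theorem}\label{th:kinds}
In the setting of Theorem~\ref{th:main}, a.s. on $\{\zeta<\infty\}$ exactly one of the following holds, the series being evaluated at $Z_*$.

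(0) Both $W_{\nu_g}$ and $W_{\gamma_g}$ are finite, $M^g$ converges at $\zeta$, and $\|A^g\|_\zeta<\infty$.

(1) $W_{\gamma_g}<\infty=W_{\nu_g}$, both $M^g$ and $A^g$ converge at $\zeta$, and $\|A^g\|_\zeta=\infty$.

(2) Both series diverge, and both $M^g$ and $A^g$ have upper limit $+\infty$ and lower limit $-\infty$ at $\zeta$.
\end{theorem}

\newpar{ One-dimensional diffusions.}\label{par:1d}
Let $Y$ solve $dY=\mu(Y)\,dt+\sigma(Y)\,dB$ in $J=(l,r)$, $Y_0=x_0$, under the Engelbert--Schmidt conditions: $\sigma\ne0$, and $(1+|\mu|)/\sigma^2$ is locally integrable. Suppose that $Y$ reaches $l$ with positive probability and does not reach $r$. This is case~(B) of \cite{MU}; an accessible right endpoint is handled symmetrically. Let $h$ be a scale function with $h(l)=0$, and let $m(dy)=2\,dy/(h'\sigma^2)(y)$. The Green function of $(l,x)$ with respect to $m$ is
\[
G_x(y,z)=h(y\wedge z)\big(1-h(y\vee z)/h(x)\big).
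\]

\begin{remark}
Take $Z=Y$ and $o=x_0$, so that $G=G_r$ and $\Xi_e=\{l\}$. On $(l,x_0)$ we have $K(\cdot,l)\asymp1$ and $G(o,\cdot)\asymp h$, and always $G(x,y)\le h(y)$. If $S\subset(l,x_0)$ and $I=\int_Sh\,d\nu$, then $c(1\vee I)^{-1}1_S\nu$ is feasible. Therefore
\[
c(1\wedge I)\le C_\nu(S,l)\le CI .
\]
By Theorem~\ref{th:AF}(i), the part of $\nu$ on $[x_0,r)$ does not affect the convergence of $W_\nu(l)$. Hence $W_\nu(l)<\infty$ exactly when $\int_{l+}h\,d\nu<\infty$. In this way Theorems~\ref{th:main} and~\ref{th:kinds} contain Theorems 3.2, 3.12 and 3.15 of \cite{MU}.
\end{remark}

Now take $Z_t=(t,Y_t)$ and $g=g(t,y)$. Let $\ell^y_t$ be the occupation density of $Y$ with respect to $m$. We consider functionals of the form
\begin{equation}\label{eq:form}
A_t=\int_J\pi(dy)\int_0^tq(s,y)\,d_s\ell^y_s,\qquad\nu(dt,dy)=q(t,y)\,dt\,\pi(dy),
\end{equation}
where $\pi$ is locally finite and $q\ge0$ is Borel and locally bounded on $[0,\infty)\times J$. By the It\^o and It\^o--Tanaka formulae, $\|A^g\|$ and $\la M^g\ra$ have this form whenever $g(t,y)=F(t,g_1(y),\dots,g_k(y))$ with $F\in C^{1,2}$ and each $g_i$ a difference of convex functions.

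Define levels $x_n\downarrow l$ by
\begin{equation}\label{eq:levels}
V(x_n)=2^{-n}V(x_0),\qquad V(x)=\int_l^x\!\!\int_l^xG_x(y,z)^2\,m(dy)\,m(dz).
\end{equation}
They exist: $G_x(y,z)^2\le h(y)h(z)$ and $\int_{l+}h\,dm<\infty$ by Feller's test, so $V$ is finite, continuous and strictly increasing, with $V(l+)=0$. For Brownian motion $V(x)=2x^4/45$ and the levels are geometric. If $\mu=0$ and $\sigma(y)=y\log(1/y)$ near $l=0$, then $V(x)\asymp\log^{-3}(1/x)$ and they are doubly exponential.

Consider $Y$ killed on leaving $(l,x_n)$. Let $p_n(t,y,z)$ be its transition density with respect to $m$, and $f_n(t,y)\,dt$ the probability that, started at $y$, it exits at $l$ during $dt$. Both vanish for $t\le0$ and for $y\ge x_n$. For $u>0$ put
\[
c_n(u)=\sup_\lambda\int(f_n-f_{n+1})(u-t,y)\,h(y)\,\lambda(dt,dy),\qquad W'_\nu(u)=\sum_{n\ge1}c_n(u),
\]
where $\lambda$ runs over the measures $\lambda\le\nu$ on $[0,\infty)\times(l,x_n)$ such that
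\[
\int p_n(t-s,y,z)\,h(z)\,\lambda(ds,dz)\le h(y)\quad\text{for all }t,y .
\]

\begin{theorem}\label{th:1d}
Let $g(t,y)$ satisfy \eqref{eq:dec} and \eqref{eq:lim}, with $\|A^g\|$ and $\la M^g\ra$ of the form \eqref{eq:form}. Then $g(Z)$ is a semimartingale if and only if $W'_{\nu_g}(u)<\infty$ for Lebesgue-a.e. $u>0$. Theorem~\ref{th:kinds} holds with $W'(\zeta)$ in place of $W(Z_*)$.
\end{theorem}

Nothing is assumed about the behaviour of $\mu$ and $\sigma$ near $l$ beyond the accessibility of $l$.

\section{Counterexamples}\label{sec:ex}
\newpar{ Answer to Question I.}
Let $B$ be a Brownian motion in the half-space $\bbH=\bbR^{d-1}\times(0,\infty)$, killed at the boundary. We treat two cases together: $Z_t=(t,B_t)$ with $\cL=\partial_t+\frac12\Delta$ and $d\ge1$, and $Z=B$ with $\cL=\frac12\Delta$ and $d\ge2$. Points are polar in both. Let $\mathcal C$ be the class of functions that are smooth on $E$ and continuous on its Euclidean closure.

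\begin{proposition}\label{prop:no}
There are no probability space $(\Omega',\QQ)$ and measurable function $w\colon\Omega'\times E\to[0,\infty]$ such that, for all $g\in\mathcal C$, the process $g(Z)$ is a semimartingale if and only if
\[
\int_Ew(a,x)\,|\cL g(x)|\,dx<\infty\quad\text{for $\QQ$-a.e. }a .
\]
\end{proposition}

\begin{proof}
Suppose they exist, and let $w_a(dx)=w(a,x)\,dx$. A compactly supported smooth $g$ gives a semimartingale and can have $\cL g=1$ on a given compact set. So almost every $w_a$ is locally finite. Some $g\in\mathcal C$ does not give a semimartingale \cite[Ex.~4.1]{MU}. Hence the support of $w_a$ is non-compact with a probability $2\beta>0$. We can therefore choose a locally finite sequence of disjoint relatively compact open sets $O_n\not\ni o$ with $\QQ(w_a(O_n)>0)>\beta$.

If $w_a(O_n)>0$, the support of $w_a$ meets $O_n$ in a set of positive Lebesgue measure. Sampling sufficiently many independent uniform points of $O_n$ and using Fubini's theorem, we find a finite set $F_n\subset O_n$ that meets this support with probability greater than $\beta$. Take $\phi_n\in C_c^\infty(O_n)$ with $0\le\phi_n\le2^{-n}$ and $\phi_n>0$ on $F_n$, whose support is visited by $Z$ with probability at most $2^{-n}$. For $g_n=\phi_n\sin(Ny_d)$, the absolute continuity of $w_a$ gives
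\[
N^{-2}\int|\cL g_n|\,dw_a\longrightarrow\frac1\pi\int\phi_n\,dw_a\qquad(N\to\infty).
\]
Choose $N=N_n$ so that $\QQ(\int|\cL g_n|\,dw_a\ge1)>\beta$. Then $g=\sum g_n$ belongs to $\mathcal C$, and its integral diverges with probability at least $\beta$. However, $Z$ visits only finitely many of the supports. So $g(Z)$ vanishes near $\zeta$ and is a semimartingale.
\end{proof}

\newpar{ The shells cannot be prescribed.}

\begin{example}\label{ex:shells}
Let $d\ge2$ and let $r_n$ decrease strictly to $0$. We construct a bounded domain $E$ in which the criterion of Theorem~\ref{th:main} is false for Brownian motion and $D_n=\{x\in E:\dist(x,\partial E)\ge r_n\}$.

Start $B$ at distance $3/4$ from the origin and kill it on the unit sphere. For large $n$, let $O_n$ be the ball about $0$ that is visited with probability $1/n$, and $F_n$ a finite $r_n$-dense subset of $O_n$. The set $F=\{0\}\cup\bigcup F_n$ is compact and countable, hence polar. Let $E$ be the unit ball without $F$. A path that visits $O_n$ spends positive time in $U_n=\{r_n<\dist(\cdot,F)<r_{n-1}\}\subset S_n$. Put $g=\sum\phi_n\sin(N_ny_d)$, where $0\le\phi_n\le2^{-n}$ is smooth and positive exactly on $U_n$, and let $A=\|A^g\|$. The last coordinate of $B$ has an occupation density, so as above we can choose $N_n$ with
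\[
\PP(B\text{ visits }O_n,\ A(S_n)<1)\le2^{-n}.
\]
Here $K$ is the normalised Poisson kernel of the ball, which is bounded below near $0$. Thus $\PP(B\text{ visits }O_n\mid Z_*)\ge c/n$, and Lemma~\ref{lem:cap}(ii) gives $W_{\nu_g}=\infty$ a.e. Yet $g(B)$ is a semimartingale, since the path stays at a positive distance from $F$ and $g$ vanishes near the sphere.
\end{example}

\section{A Closer Look at the Brownian Case}\label{sec:BM}
For $Z_t=(t,B_t)$ in $[0,\infty)\times\bbH$, $d\ge1$, one box at each scale suffices. Let $\mathsf p(t,y)$ be the Gauss kernel, equal to $0$ for $t\le0$. Bounded space-time harmonic functions are Poisson integrals, so we may take for $Z_*$ the time and place of exit, with $\Xi=(0,\infty)\times\bbR^{d-1}$.

A \emph{box} of size $r=r_n=2^{-n}$, $n\ge1$, is a set $Q=\Delta_Q\times[r,2r)$. Its base $\Delta_Q$ is the product of a dyadic time interval of length $r^2$ and a dyadic cube of side $r$ in $\bbR^{d-1}$. Let $Q_n(\xi)$ be the box of size $r_n$ whose base contains $\xi$. For a locally finite $\nu$ put
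\[
\kappa_\nu(Q)=r^{-d}\sup\{\lambda(Q):\lambda\le1_Q\nu,\ \ \mathsf p*\lambda\le1\ \ \nu\text{-a.e. on }Q\},
\]
where $*$ is space-time convolution, and $W''_\nu(\xi)=\sum_n\kappa_\nu(Q_n(\xi))$.

\begin{theorem}\label{th:BM}
Let $g(t,y)$ satisfy \eqref{eq:dec} and \eqref{eq:lim}, with $\nu_g$ and $\gamma_g$ locally finite. Then $g(Z)$ is a semimartingale if and only if $W''_{\nu_g}<\infty$ Lebesgue-a.e. on $\Xi$. Theorem~\ref{th:kinds} holds with $W''$ in place of $W$.
\end{theorem}

\begin{example}
Take a nonzero $\phi\in C_c^\infty((0,1)^{d+1})$ and positive sequences $a_n\to0$, $k_n\to\infty$ and $\delta_n\le1$. On each box of size $r=r_n$, with lower corner $(t_Q,y_Q)$, set
\[
g(t_Q+\delta_n^2r^2t,\ y_Q+\delta_nry)=a_n\phi(t,y)\sin(k_ny_d),
\]
and let $g=0$ elsewhere. On a box, $\nu_g$ is carried by a sub-box of size $\delta_nr$. For large $n$ and $b=a_nk_n^2$, its mass there is of order $b(\delta_nr)^d$ and its heat potential is at most $Cb$. The sub-box is visited with probability at most $C\delta_n^dr^{d+1}$. Together with \eqref{eq:box} below, this gives $\kappa_{\nu_g}\asymp\delta_n^d(1\wedge b)$. The same holds for $\gamma_g$ with $b=a_n^2k_n^2$. Thus $g(Z)$ is a semimartingale if and only if
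\[
\sum_n\delta_n^d\,(1\wedge a_nk_n^2)<\infty,
\]
and case (2) of Theorem~\ref{th:kinds} occurs if and only if $\sum_n\delta_n^d(1\wedge a_n^2k_n^2)=\infty$.
\end{example}

\section{Finiteness of Additive Functionals at the Lifetime}\label{sec:AF}
All the criteria above rest on the following result.

\begin{theorem}\label{th:AF}
Let $A$ be a functional with measure $\nu$.

(i) For an admissible exhaustion, $\{A_\zeta<\infty\}=\{W_\nu(Z_*)<\infty\}$ a.s.

(ii) In the setting of \S\ref{par:1d}, for $A$ of the form \eqref{eq:form}, we have $\{A_\zeta<\infty\}=\{W'_\nu(\zeta)<\infty\}$ a.s. on $\{\zeta<\infty\}$.

(iii) In the setting of Section~\ref{sec:BM}, for locally finite $\nu$, we have $\{A_\zeta<\infty\}=\{W''_\nu(Z_*)<\infty\}$ a.s.
\end{theorem}

We first interpret the capacities. For $\lambda=f\nu$ and $\alpha_t=\int_0^tf(Z_s)\,dA_s$, formula \eqref{eq:cond}, the identity $\alpha_\zeta^2=2\int_0^\zeta\alpha_t\,d\alpha_t$ and the Markov property give, for $\omega$-a.e. $\xi$,
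\begin{align}
\EE[\alpha_\zeta\mid Z_*=\xi]&=\int G(o,y)K(y,\xi)\,\lambda(dy),\label{eq:m1}\\
\EE[\alpha_\zeta^2\mid Z_*=\xi]&=2\iint G(o,x)G(x,y)K(y,\xi)\,\lambda(dx)\,\lambda(dy).\label{eq:m2}
\end{align}

\begin{lemma}\label{lem:cap}
(i) Let $A$ be a functional of a standard Markov process, with $A_\zeta<\infty$ a.s. for every starting point. For any initial law, the supremum of $\EE\int_0^\zeta f(Z)\,dA$ over all $0\le f\le1$ with $\sup_x\EE_x\int_0^\zeta f(Z)\,dA\le1$ lies between $\EE[1-e^{-A_\zeta}]$ and $4\EE[1-e^{-A_\zeta}]$.

(ii) For any functional $A$ of $Z$ and any relatively compact Borel set $S$,
\[
\EE[1-e^{-A(S)}\mid Z_*]\le C_\nu(S,Z_*)\le4\EE[1-e^{-A(S)}\mid Z_*]\quad\text{a.s.}
\]
The left-hand side equals \eqref{eq:m1} for one feasible $\lambda$.
\end{lemma}

\begin{proof}
(i) The function $v(x)=\EE_xe^{-A_\zeta}$ satisfies
\begin{equation}\label{eq:FK}
\EE_x\int_0^\zeta v(Z_t)\,dA_t=\EE_x\int_0^\zeta e^{-(A_\zeta-A_t)}\,dA_t=1-v(x).
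\end{equation}
Taking $f=v$ gives the lower bound. For any competing $f$, the Markov property gives $\EE\alpha_\zeta^2\le2\EE\alpha_\zeta$. Since
\begin{equation}\label{eq:elem}
1-e^{-A_\zeta}\ge1-e^{-\alpha_\zeta/2}\ge\alpha_\zeta/2-\alpha_\zeta^2/8,
\end{equation}
the upper bound follows.

(ii) Replace $A$ by $\int1_S(Z)\,dA$, so that $A_\zeta=A(S)<\infty$. For a feasible $\lambda$, \eqref{eq:m2} is at most twice \eqref{eq:m1}, and \eqref{eq:elem} gives the upper bound.

By \eqref{eq:FK}, the measure $G(o,y)\nu(dy)$ is $\sigma$-finite. It dominates the finite measure $\EE\int_0^\zeta e^{-A_t}1_{\{Z_t\in dy\}}\,dA_t$, which therefore equals $G(o,y)\lambda(dy)$ for some $\lambda=f\nu$ with $0\le f\le1_S$. For Borel $\psi\ge0$,
\begin{multline*}
\iint G(o,x)G(x,y)\psi(y)\,\lambda(dx)\,\nu(dy)=\EE\int_0^\zeta e^{-A_s}\,dA_s\int_s^\zeta\psi(Z_t)\,dA_t\\
=\EE\int_0^\zeta(1-e^{-A_t})\psi(Z_t)\,dA_t\le\int G(o,y)\psi(y)\,\nu(dy).
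\end{multline*}
So $\lambda$ is feasible. By \eqref{eq:cond} with $H=e^{-A}$, its integral \eqref{eq:m1} is $\EE[1-e^{-A_\zeta}\mid Z_*=\xi]$.
\end{proof}

The next lemma says that distant parts of the path are nearly uncorrelated once the exit point is known.

\begin{lemma}\label{lem:mix}
Every exhaustion has an admissible subsequence. For an admissible exhaustion, if $F$ is $\cF_{\tau_n}$-measurable, $F'$ is $\cG_{D_{n+1}}$-measurable, and both take values in $[0,1]$, then $\EE|\Cov(F,F'\mid\cT)|\le2^{-n}$.
\end{lemma}

\begin{proof}
Suppose $\PP_x(N)=0$. Then the probabilities $\PP_x$ and $K(x,Z_*)\PP$ agree on $\cT$. As $D$ runs through an exhaustion, the densities on $\cG_D$ of their difference with respect to their average form a bounded reverse martingale with limit $0$. Hence $\eps_D(x)\to0$.

Now $\PP_{Z_{\tau_n}}(N)=0$ a.s., because $N$ is invariant and $\PP$-null. So for fixed $D_n$ the first term of \eqref{eq:adm} tends to $0$ as $D_{n+1}$ grows. The second does so by \eqref{eq:trans}. The subsequence can thus be chosen recursively.

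Let $F''$ be a bounded $\cT$-measurable version of $\EE[F'\mid\cT]$, and $\phi$ a $\cT$-measurable version of the sign of the conditional covariance. Both $\phi F'$ and $\phi F''$ are unchanged by the shift by $\tau_n$. By the strong Markov property,
\[
\EE|\Cov(F,F'\mid\cT)|=\EE[F\phi(F'-F'')]\le\EE\big|\EE_{Z_{\tau_n}}[\phi F']-\EE_{Z_{\tau_n}}[\phi F'']\big|.
\]
If $\PP_x(N)=0$, then $\EE_x[\phi F'']=\EE[K(x,Z_*)\phi F'']=\EE[K(x,Z_*)\phi F']$. The right-hand side above is therefore at most $\EE\,\eps_{D_{n+1}}(Z_{\tau_n})\le2^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:AF}(i)]
Put
\[
a_n=1-e^{-A(S_n)},\qquad b_n=1-\exp\Big(-\int_0^{\tau_{n+1}}1_{S_n}(Z_t)\,dA_t\Big).
\]
Each $A(S_n)$ is finite, so $A_\zeta<\infty$ exactly when $\sum a_n<\infty$. By \eqref{eq:adm}, $\sum\EE|a_n-b_n|<\infty$. In view of Lemma~\ref{lem:cap}(ii), it suffices to show that a.s. $\sum b_n$ converges exactly when $e_k=\sum_{n\le k}\EE[b_n\mid\cT]$ stays bounded. On $\{\sup e_k<\infty\}$ the sum has a finite conditional mean and so converges.

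The variable $b_n$ is $\cF_{\tau_{n+1}}$-measurable. Since $S_n$ is not visited before $\tau_{n-1}$, it is also a.s. equal to a $\cG_{D_{n-1}}$-measurable variable. Lemma~\ref{lem:mix} gives $\EE|\Cov(b_j,b_n\mid\cT)|\le2^{2-n}$ for $j\le n-3$. Hence
\[
R=\sum_{|j-n|\ge3}|\Cov(b_j,b_n\mid\cT)|<\infty\quad\text{a.s.}
\]
For $|j-n|\le2$ we use $\Cov(b_j,b_n\mid\cT)\le\EE[b_n\mid\cT]$. By Chebyshev's inequality,
\[
\PP\Big(\sum_{n\le k}b_n\le e_k/2\,\Big|\,\cT\Big)\le\frac{4(5e_k+R)}{e_k^2}.
\]
So $\sum b_n=\infty$ a.s. on $\{e_k\to\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:AF}(ii)]
Let $\hat Y$ be the $h$-transform of $Y$ started at $l$, with law $\hat\PP$ and occupation density $\hat\ell$ (Appendix~\ref{app:diff}). Let $H_n$ be its hitting time of $x_n$. Extend $q$ by zero to negative times, and for $u>0$ put
\[
a_n(u)=1-\exp\Big(-\int_J\pi(dy)\int_{H_{n+1}}^{H_n}q(u-s,y)\,d_s\hat\ell^y_s\Big).
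\]
Apply Lemma~\ref{lem:cap}(i) to the Markov process $(u-s,\hat Y_s)$, $H_{n+1}\le s<H_n$. By (B2), the supremum in that lemma is $c_n(u)$. Thus $c_n(u)\asymp\hat\EE a_n(u)$.

Fix $u$ and let $j\le n-2$. The conditional mean of $a_j$ given the path up to $H_{j+1}$ has the form $\phi(H_{j+1})$, with $0\le\phi\le1$. The increment $T=H_{j+1}-H_n$ is independent of the path up to $H_n$, and that part of the path determines $a_n$. Therefore
\[
\Cov(a_n,a_j)=\Cov(a_n,\Phi(H_n)),\qquad\Phi(x)=\hat\EE\phi(x+T).
\]
By (B3) and (B4), Lemma~\ref{lem:corr} applies with $X=H_n$. By \eqref{eq:levels}, the ratio of the standard deviations of $H_n$ and $H_{j+1}$ is $2^{-(n-j-1)/2}$. The Cauchy--Schwarz inequality now gives
\[
|\Cov(a_n,a_j)|\le C\,2^{-|n-j|/4}\,(\hat\EE a_n\,\hat\EE a_j)^{1/2}.
\]
This is trivially true for $|n-j|\le1$ as well. Summing, we get $\Var\sum_{n\le k}a_n\le C\sum_{n\le k}\hat\EE a_n$. By Chebyshev's inequality, for every $u$ and $\hat\PP$-a.s.,
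\begin{equation}\label{eq:rev}
\sum_na_n(u)<\infty\quad\Longleftrightarrow\quad W'_\nu(u)<\infty .
\end{equation}

Finally, condition on $\{\zeta<\infty\}$ and take $\hat Y_s=Y_{\zeta-s}$, as (B1) allows. Then $\zeta-H_1$ is independent of $(\hat Y_s)_{s\le H_1}$. It has a density, since it contains the passage time from $x_1$ to $x_0$ as an independent summand. So the law of $(\zeta,(\hat Y_s)_{s\le H_1})$ is absolutely continuous with respect to $du\otimes\hat\PP$, and \eqref{eq:rev} holds a.s. with $u=\zeta$. The integrals in the definition of $a_n(\zeta)$ are finite and add up to $A_\zeta-A_{\zeta-H_1}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:AF}(iii)]
The Green function is
\[
G((t,y),(t+s,y'))=\mathsf p(s,y'-y)\big(1-e^{-2y_dy'_d/s}\big),
\]
and the exit density at $(u,z)$ from $(t,y)$ is $y_d(u-t)^{-1}\mathsf p(u-t,(z,0)-y)$. It suffices to argue on $\{Z_*\in O\}$ for a relatively compact open set $O\subset\Xi$. Only small boxes near $O$ matter, and constants may depend on $O$.

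Let $\Delta_Q^+$ be $\Delta_Q$ moved forward in time by $2r^2$, and write $\kappa_Q=\kappa_\nu(Q)$. Both bases have volume $r^{d+1}$. For $x,x'\in Q$ and $\xi\in\Delta_Q^+$, the formulae above give
\begin{equation}\label{eq:est}
G(o,x)\asymp r,\qquad G(x,x')\asymp\mathsf p(x'-x),\qquad K(x,\xi)\asymp r^{-d-1}.
\end{equation}
So for $S=Q$, condition \eqref{eq:feas} is, up to constants, the constraint defining $\kappa_Q$. Lemma~\ref{lem:cap}(ii) yields
\begin{equation}\label{eq:box}
\EE[1-e^{-A(Q)}]\asymp r^{d+1}\kappa_Q .
\end{equation}

\emph{Step 1.} We show that $W''_\nu=\sum_Q\kappa_Q1_{\Delta_Q}$ and $W^+=\sum_Q\kappa_Q1_{\Delta^+_Q}$ are finite on the same set, up to a null set. Let $F=O\cap\{W''_\nu\le R\}$. Consider the boxes for which $F$ fills at least half of $\Delta_Q$. Over these, $\sum r^{d+1}\kappa_Q\le2R|O|$, so their contribution to $W^+$ is finite a.e. If $\xi$ is a density point of $F$ for the parabolic metric, all small boxes with $\xi\in\Delta_Q^+$ are among them. Thus $W^+<\infty$ a.e. on $F$. Let $R\to\infty$, and then exchange the roles of the two series.

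\emph{Step 2.} Let $F=O\cap\{W^+\le R\}$, and call $Q$ good if $F$ fills at least half of $\Delta_Q^+$. As in Step~1, $\sum r^{d+1}\kappa_Q<\infty$ over good boxes. By \eqref{eq:box}, $\sum A(Q)<\infty$ over them a.s. From any point of any other box, the exit density gives $\PP_x(Z_*\in F)\le1-c$. On $\{Z_*\in F\}$ the martingale $\PP_{Z_t}(Z_*\in F)$ tends to $1$ as $t\uparrow\zeta$. So the path eventually stays in good boxes, and $A_\zeta<\infty$.

\emph{Step 3.} For each box choose $\lambda_Q$ satisfying the constraint in the definition of $\kappa_Q$, with $\lambda_Q(Q)\ge r^d\kappa_Q/2$. Suppose $W^+(\xi)=\infty$. For $n\ge n_0$, let $Q_n$ be the box of size $r_n$ with $\xi\in\Delta^+_{Q_n}$. Put
\[
\lambda=\sum_{n=n_0}^k\lambda_{Q_n},\qquad e_k=\sum_{n=n_0}^k\kappa_{Q_n}.
\]
Only countably many measures $\lambda$ arise, so \eqref{eq:m1} and \eqref{eq:m2} hold for all of them for a.e. $\xi$. By \eqref{eq:est}, the first moment \eqref{eq:m1} is of order $e_k$.

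Points of $Q_n$ precede $\xi$ by a time between $r_n^2$ and $3r_n^2$. For $x\in Q_j$ and $x'\in Q_n$ we therefore have $G(x,x')=0$ if $j>n$. If $j<n$, the time between them is at least $r_j^2/4$, and $G(x,x')\le Cr_nr_j^{-d-1}$. Consequently,
\[
\int G(o,x)G(x,x')\,\lambda(dx)\le Cr_n(1+e_k)\quad\text{for $\nu$-a.e. }x'\in Q_n,
\]
and the second moment \eqref{eq:m2} is at most $Ce_k(1+e_k)$. Since $e_k\to\infty$, the Paley--Zygmund inequality gives $\PP(A_\zeta=\infty\mid Z_*=\xi)>0$. Up to a null set, $\{A_\zeta=\infty\}$ belongs to $\cT$, so this probability equals $1$ for a.e. such $\xi$.
\end{proof}

\section{Proofs of the Theorems from Sections~\ref{sec:char} and~\ref{sec:BM}}\label{sec:proofs}
The existence of admissible exhaustions is part of Lemma~\ref{lem:mix}. The description of $\{\zeta<\infty\}$ is Theorem~\ref{th:AF}(i) for $A_t=t$. For the rest we adapt \cite[Sec.~7]{MU} to processes with jumps. Write $M=M^g$.

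\medskip\textbf{1.} The jumps of $M$ are bounded by $1$. Hence a.s. either $\la M\ra_\zeta<\infty$ and $M$ converges at $\zeta$, or $\la M\ra_\zeta=\infty$ and $M$ is unbounded in both directions. Indeed, $M$ converges when stopped on exceeding $k$, on falling below $-k$, or when $\la M\ra$ reaches $k$. Moreover, $\EE\la M\ra_{T_k\wedge\zeta}\le(k+1)^2$ for $T_k=\inf\{t:|M_t|>k\}$.

\medskip\textbf{2.} On $\{\zeta<\infty\}$, by \eqref{eq:lim}, the sum in \eqref{eq:dec} has finitely many terms and $M+A^g$ converges. So $M$ and $A^g$ either both converge or are both unbounded in both directions. In particular $\|A^g\|_\zeta<\infty$ implies $\la M\ra_\zeta<\infty$. Applying Theorem~\ref{th:AF} to $\|A^g\|$ and $\la M\ra$ proves Theorem~\ref{th:kinds} for each of $W$, $W'$ and $W''$.

\medskip\textbf{3.} We claim that $g(Z)$ is a semimartingale if and only if
\begin{equation}\label{eq:fv}
\|A^g\|_\zeta<\infty\quad\text{a.s. on }\{\zeta<\infty\}.
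\end{equation}
If $g(Z)$ is a semimartingale, removing its jumps of modulus greater than $1$ leaves a special semimartingale. By uniqueness of the canonical decomposition, its predictable part equals $A^g$ on each $[0,\tau_n]$. This gives \eqref{eq:fv}.

Conversely, assume \eqref{eq:fv}. By item~2 we can extend $M$ and $A^g$ by their limits from time $\zeta$ on. Then $A^g$ has locally finite variation on $[0,\infty)$, and $T_k\to\infty$. The process $M^{T_k}$ is the limit of the uniformly bounded martingales $M^{T_k\wedge\tau_n}$. So $M$ is a local martingale on $[0,\infty)$, and the claim follows.

\medskip\textbf{4.} Combining \eqref{eq:fv} with the three parts of Theorem~\ref{th:AF} gives Theorems~\ref{th:main}, \ref{th:1d} and~\ref{th:BM}. For the last two we use that the law of $\zeta$ on $(0,\infty)$, respectively the law of $Z_*$, is equivalent to Lebesgue measure. \qed

\appendix
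\section{A Correlation Inequality}
The following lemma rests on a finite-difference version of the Poincar\'e inequality for log-concave laws (compare \cite{Bo}).

\begin{lemma}\label{lem:corr}
Let $X$ and $T$ be independent. Suppose that $T$ has a unimodal density, and that $X$ and $X+T$ have log-concave densities with standard deviations $a$ and $b$. For a bounded Borel $\phi$ put $\Phi(x)=\EE\phi(x+T)$. Then, with an absolute constant $C$,
\[
\Var\Phi(X)\le C\,\frac ab\,\EE\phi(X+T)^2 .
\]
\end{lemma}

\begin{proof}
The maximum of a log-concave density, multiplied by its standard deviation, lies between $1/\sqrt{12}$ and $1$, see \cite{BC}. Let $f$ be the upper semicontinuous density of $X$. Then $I_0=\{f\ge\frac12\max f\}$ is an interval of length $\delta\le2/\max f\le7a$. Put $I_k=I_0+k\delta$. By concavity, $\log f$ decreases at a rate of at least $\delta^{-1}\log2$ to the right of $I_0$. Hence, for interior points $x\in I_k$ and $x'\in I_j$,
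\begin{equation}\label{eq:decay}
f(x)\le2^{1+j-k}f(x'),\qquad0\le j<k .
\end{equation}

We have $\PP(|X-\EE X|\le2a)\ge3/4$, and the density of $X+T$ is at most $1/b$. So $T$ falls into an interval of length $14a$ with probability at most $24a/b$. The difference between a unimodal density and its translate changes sign once. Therefore the densities of $x+T$ and $x'+T$ are within $\eps=48a/b$ of each other in $L^1$ when $|x-x'|\le2\delta$. With $\Psi(x)=\EE\phi(x+T)^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:step}
|\Phi(x)-\Phi(x')|^2\le\eps\,(\Psi(x)+\Psi(x')),\qquad|x-x'|\le2\delta .
\end{equation}

Let $\Phi_j$ and $\Psi_j$ be the Lebesgue averages over $I_j$. Average \eqref{eq:step} over neighbouring intervals and add along the chain from $I_k$ to $I_0$. For $x\in I_k$, $k\ge1$, we get
\[
|\Phi(x)-\Phi_0|^2\le\eps\Big(\Psi(x)^{1/2}+2\sum_{j=0}^{k-1}\Psi_j^{1/2}\Big)^2
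\le C\eps\Big(\Psi(x)+\sum_{j=0}^{k-1}2^{(k-j)/2}\Psi_j\Big).
\]
By \eqref{eq:decay}, $\Psi_j\int_{I_k}f\le2^{1+j-k}\int_{I_j}\Psi f$. Multiplying by $f$, integrating over $I_k$ and summing over $k\ge1$ thus gives at most $C\eps\int\Psi f$. Negative $k$ are treated in the same way. On $I_0$ we use $|\Phi-\Phi_0|^2\le\eps(\Psi+\Psi_0)$ and $\Psi_0\int_{I_0}f\le2\int_{I_0}\Psi f$. Altogether $\EE|\Phi(X)-\Phi_0|^2\le C\eps\,\EE\Psi(X)$, as required.
\end{proof}

\section{One-Dimensional Diffusions Reversed from the Exit Time}\label{app:diff}
We list the known facts used in the proof of Theorem~\ref{th:AF}(ii), in the notation of \S\ref{par:1d}. Let $\hat Y$ be the Doob transform of $Y$ by $h$, started from its entrance boundary $l$. Let $H(x)$ be its hitting time of $x$, and $\hat\ell$ its occupation density with respect to $m$.

\smallskip\noindent(B1) Given $\{\zeta<\infty\}$, the process $(Y_{\zeta-s})_{s\le\zeta}$ has the law of $\hat Y$ run until its last visit to $x_0$ \cite{Wi}. The law of $\zeta$ has a positive density on $(0,\infty)$.

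\smallskip\noindent(B2) For $\hat Y$ killed at $x_n$, the mean of $d_s\hat\ell^z_s$ is $p_n(s,y,z)h(z)h(y)^{-1}ds$ when the starting point is $y>l$, and $f_n(s,z)h(z)\,ds$ when it is $l$. This follows from the definition of the transform and the standard formulae for transition densities, passage times and local times in \cite[Ch.~4 and~5]{IM}.

\smallskip\noindent(B3) The time $H(x)$ is distributed as a convergent sum of independent exponential variables whose means are the eigenvalues of the operator with kernel $G_x$ on $L^2(m)$ \cite{Ke}. Consequently $H(x)$ has a log-concave density. Its variance is the squared Hilbert--Schmidt norm of this operator, which is $V(x)$.

\smallskip\noindent(B4) For $l<y<x<r$, the passage time $H(x)-H(y)$ has a density \cite[\S4.11]{IM}, and this density is unimodal \cite{Ro}.

\end{document}
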